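\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ER}{\mathscr{E}^{\mathbb{R}}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cork}{\operatorname{cork}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Systems of Infinite Order]{Determinants and Invertibility for Systems of Analytic Pseudodifferential Operators of Infinite Order}
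\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A necessary and sufficient condition for a square matrix of analytic pseudodifferential operators of infinite order to be invertible is given in terms of determinants formed from its total symbol. A plurisubharmonic counterpart of the Sato--Kashiwara determinant is constructed for such matrices.
\end{abstract}
\maketitle

\section*{Introduction}
Our purpose is to decide from the total symbol whether a square matrix $P$ with entries in the sheaf $\ER_X$ of analytic pseudodifferential operators is invertible. No restriction is put on the order. The covectors at which $P$ is not invertible form the characteristic set $\Ch(P)$, so the problem is to find the characteristics of a determined system of infinite order. We first recall what is known.

Microlocal operators of infinite order go back to Sato, Kawai and Kashiwara \cite{SKK} and to Boutet de Monvel \cite{B}. For matrices of finite order our problem was solved by Sato and Kashiwara \cite{SK}. They proved that the principal symbol of the Dieudonn\'e determinant \cite{D}, a priori meromorphic, is holomorphic and vanishes exactly on $\Ch(P)$ (see also D'Agnolo and Taglialatela \cite{DT}). An operator of infinite order has only a total symbol. Aoki \cite{A1} gave sufficient conditions for invertibility in terms of it, and his exponential calculus \cite{A2} shows that a scalar operator is invertible if the reciprocal of its symbol is a symbol. Aoki, Honda and Yamazaki \cite{AHY} proved that the calculus of symbols agrees with the cohomological ring structure of $\ER_X$, and their theorem is our starting point. Matrices of infinite order occur, for example, in the study of theta functions by Sato, Kashiwara and Kawai \cite{SKK2} and by Kapranov \cite{K}. To our knowledge, neither a determinant nor a necessary and sufficient condition for invertibility was available for them.

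There are two difficulties. The first is that the ordinary determinant of the symbol is of no use. The matrices
\[
\begin{pmatrix}1&z_1\\ \zeta_1&z_1\zeta_1+1\end{pmatrix},\qquad
\begin{pmatrix}1&z_1\\ \zeta_1&z_1\zeta_1\end{pmatrix}
\]
have determinants $1$ and $0$, but the first is the symbol of a singular operator and the second of an invertible one. The second difficulty is that the remedy of \cite{SK} uses the filtration by the order, which is now absent. Moreover $\Ch(P)$ may have interior points, so one cannot argue at generic points of a hypersurface.

We obtain two results. Theorem \ref{thm:det} attaches to $P$ a function $\varDelta_P$, which is the growth indicator of its non-commutative determinant. This function is plurisubharmonic, is additive under composition, and satisfies an inequality which replaces Cramer's rule. It follows that one-sided inverses are two-sided and that $\Ch(PQ)=\Ch(P)\cup\Ch(Q)$.

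An indicator overlooks sparse zeros, so $\varDelta_P$ alone does not decide invertibility. This is done by the main result, Theorem \ref{thm:main}. Let the symbol act at frequency $t$, by the Leibniz rule, on polynomials of degree less than $2k$ in each variable, where $k=o(t)$. Let $D_k$ and $D'_k$ be the normalized logarithms of the Gram determinants of this mapping for two explicit norms. Then $P$ is invertible at a given non-zero covector if and only if, for some admissible choice of $k$ and of a neighborhood,
\[
D_k=o(k),\qquad \limsup_{t\to\infty}\,(D_k-D'_k)<\varepsilon_0 .
\]
Here $\varepsilon_0>0$ depends only on $n=\dim X$ and on the size of $P$. The first condition says that the determinant is not exponentially small. The second, modelled on Jensen's formula, says that it has no zeros. The substance of the theorem is a gap: a non-degenerate square system which is not invertible imposes at least $ck^{2n-1}$ conditions on its right-hand sides along a sequence of frequencies, as a hypersurface does. This may be regarded as Krull's principal ideal theorem for systems of infinite order.

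Our main idea is to write the inverse as a fraction and to count its poles from the left and from the right separately. If there are few poles on one side, then there are far fewer on the other side in a smaller polydisk. By alternating the two sides we remove them all.

The paper is organized as follows. Section \ref{sec:1} introduces the large parameter and the Gram determinants. In Section \ref{sec:2} we prove that indicators are additive under composition, and in Section \ref{sec:3} we construct $\varDelta_P$. Section \ref{sec:4} contains the removal of poles, and Section \ref{sec:5} the criterion. In Appendix \ref{app} we patch approximate inverses into a symbol.

Several tools are borrowed. The indicators are limit functions in the sense of the theory of entire functions (cf.\ Sigurdsson \cite{Si}). Section \ref{sec:2} combines the idea of Wiman and Valiron (see Hayman \cite{Ha}) with the Alexandrov--Bakelman--Pucci argument, in the form of sliding paraboloids (see Savin \cite{Sa}). The use of finite sections follows Szeg\H{o}, and Appendix \ref{app} uses familiar arguments of the analytic calculus (cf.\ Sj\"ostrand \cite{Sj}).

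\section{Symbols with a Large Parameter}\label{sec:1}
Set $X:=\CC^n$ and $N:=2n$, and fix $z_0^*=(z_0;\zeta_0)\in T^*X$ with $\zeta_0\ne0$. A \emph{symbol} at $z_0^*$ is a holomorphic function, defined for large $|\zeta|$ in a conic neighborhood of $z_0^*$, which is $O(e^{\varepsilon|\zeta|})$ for every $\varepsilon>0$. It is a \emph{null-symbol} if it decreases exponentially. By \cite[Sections 5 and 6]{AHY}, the stalk $\ER_{X,z_0^*}$ is the space of symbols modulo null-symbols, and the symbol $PQ$ of a product is characterized by the estimates
\begin{equation}\label{eq:AHY}
\Bigl|PQ-\sum_{|\alpha|<l}\frac1{\alpha!}\,\partial_\zeta^\alpha P\cdot\partial_z^\alpha Q\Bigr|
\le C_\varepsilon\, l!\,C^l|\zeta|^{-l}e^{\varepsilon|\zeta|}\qquad(l\ge1,\ \varepsilon>0).
\end{equation}
For a small $r>0$ and $w=(x,\xi)\in\CC^N$ we set
\[
P_t(w):=P(z_0+rx,\,t(\zeta_0+r\xi)),\qquad h:=1/(r^2t).
\]
The Leibniz series then becomes
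\[
f\circ g:=\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha f\cdot\partial_x^\alpha g .
\]
The sum is finite if one factor is a polynomial. The polynomials form the Weyl algebra, which is a domain, and the holomorphic functions on an open set form a bimodule over it. Translations preserve the product, the \emph{reflection} $f(x,\xi)\mapsto f(\xi,x)$ reverses it, and the dilation $f\mapsto f(\rho\,\cdot)$ replaces $h$ by $h/\rho^2$.

Let $\DD_\rho$ be the closed polydisk of radius $\rho$ about $0$. If $|f|\le M$ and $|g|\le M'$ on $w+\DD_s$, the Cauchy inequality bounds the sum of the terms of $f\circ g(w)$ with $|\alpha|=i$ by
\begin{equation}\label{eq:cauchy}
MM'(nhi/s^2)^i .
\end{equation}
For a power series or Laurent series $f=\sum f_\alpha w^\alpha$ with scalar, vector or matrix coefficients, set
\[
\|f\|_\rho:=\Bigl(\sum|f_\alpha|^2\rho^{2|\alpha|}\Bigr)^{1/2},\qquad
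\|f\|:=\|f\|_1,\qquad [f]_\rho:=\sum|f_\alpha|\rho^{|\alpha|}.
\]
We denote by $A_l$ the space of polynomials of degree less than $l$ in each variable. For $g\in A_l$ we have $[\partial^\alpha g]_\rho\le(l/\rho)^{|\alpha|}[g]_\rho$, hence
\begin{equation}\label{eq:l1}
[f\circ g]_\rho,\ [g\circ f]_\rho\le[f]_{\rho+hl/\rho}\,[g]_\rho .
\end{equation}

\begin{defn}\label{def:D}
Let $P$ be an $m\times m$ matrix holomorphic near $\DD_1$, and let $(f_i)$ be a basis of $A_{2k}^m$. We set
\[
D_k(P):=\frac1{2(2k)^N}\log\frac{\det(\langle P\circ f_i,P\circ f_j\rangle)}{\det(\langle f_i,f_j\rangle)},
\]
where $\langle\ ,\ \rangle$ is the inner product of $\|\cdot\|$. We define $D'_k(P)$ in the same way with the norm $(\|f\|^2+e^{2k}\|f\|_{1/e}^2)^{1/2}$.
\end{defn}

\begin{ex}\label{ex}
Let $P=x_1$. Using the basis of monomials we find $D_k(P)=0$ and $D_k(P)-D_k'(P)\to1/(2^NN!)$.
\end{ex}

We now fix the asymptotic language. Except when we speak of symbols on $T^*X$, every object is a sequence whose index is not written. We fix a free ultrafilter on the set of indices. Limits and the signs $o$, $O$ refer to it, and a statement is said to hold if it holds on a member of the ultrafilter. The letters $C$, $L$, $\varepsilon$ denote positive constants. We assume
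\[
k\to\infty,\qquad hk\to0,
\]
and call the integer $k$ the \emph{scale}. We write $a\lesssim b$ for $a\le e^{o(k)}b$, and $a\approx b$ for $a\lesssim b\lesssim a$. Two standard principles will be used. First, an estimate proved for every sequence of data is uniform in the data. Second, countably many limit relations which hold for each fixed $\rho>0$ remain true if $\rho\to0$ slowly enough.

\begin{defn}
Let $U\subset\CC^N$ be a domain. We denote by $\cA_k(U)$ the space of holomorphic functions $f$ which are defined and bounded by $e^{O(k)}$ near each compact subset of $U$, modulo the \emph{negligible} ones, that is, those bounded there by $e^{-Lk}$ for every $L$. The \emph{indicator} of $f$ is
\[
u_f:=\lim k^{-1}\log|f|\quad\text{in }L^1_{\rm loc}(U),
\]
with $u_f:=-\infty$ for negligible $f$. The indicator of a vector or a matrix is the maximum of the indicators of its entries.
\end{defn}

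The limit exists as a plurisubharmonic function by the compactness theorem \cite[Section 3.2]{H2}. By \eqref{eq:cauchy}, the terms of $f\circ g$ with $k\le|\alpha|\le\varepsilon/h$ have a negligible sum for small $\varepsilon$, and the same holds for triple products. Hence truncation at $|\alpha|=k$ makes $\cA_k(U)$ an associative ring. By \eqref{eq:AHY} we have $(PQ)_t=P_t\circ Q_t$ in this ring whenever $P_t$ and $Q_t$ belong to it.

A Laurent polynomial is called \emph{moderate} if its exponents are $O(k)$, and a polynomial is called \emph{short} if its degree is $o(k)$. Let $B\subset\mathbb R^N$ be a product of intervals with endpoints $O(k)$. We say that $f\in\cA_k((\CC^\times)^N)$ is \emph{carried by} $B$ if
\[
u_f(w)\le C+\lim k^{-1}\max_{\alpha\in B}\sum\alpha_i\log|w_i| .
\]

\begin{lem}\label{lem:basic}
$(1)$ For a compact set $K$ we have $\lim k^{-1}\log\sup_K|f|\le\sup_Ku_f$, with equality if $K$ is a ball or a polydisk. In particular $\lim k^{-1}\log\|f\|_\rho=\sup_{\DD_\rho}u_f$ if $\DD_\rho\subset U$.

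$(2)$ If $f$ is moderate and $\|f\|\le e^{O(k)}$, then $\lim k^{-1}\log\|f\|$ is the maximum of $u_f$ on the unit torus.

$(3)$ If $f$ is carried by $B$, it is represented by the part of its Laurent series whose exponents lie within $o(k)$ of $B$. In particular, an element of $\cA_k(\CC^N)$ whose indicator is bounded above is represented by a short polynomial.
\end{lem}
\begin{proof}
The inequality in (1) is Hartogs' lemma. Convergence in $L^1_{\rm loc}$ gives the opposite inequality with the interior of $K$ on the right, and a plurisubharmonic function has the same supremum on a convex body and on its interior. For (2), use Hartogs' lemma and the bound $|f|\le e^{C\varepsilon k}\|f\|$ within distance $\varepsilon$ of the torus. In (3), the Cauchy inequality on the tori $|w_i|\in\{L^{-1},1,L\}$ bounds a coefficient at distance $d$ from $B$, in the maximum norm, by $e^{(C+1)k}L^{-d}$ for every $L$.
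\end{proof}

\section{Indicators of Products}\label{sec:2}
The terms of the Leibniz series may be exponentially larger than the first one. Nevertheless we have:

\begin{thm}\label{thm:gauss}
For $f,g\in\cA_k(U)$ we have $u_{f\circ g}=u_f+u_g$. In particular $\cA_k(U)$ is a domain.
\end{thm}
\begin{proof}
\step1 The inequality $u_{f\circ g}\le u_f+u_g$ follows from \eqref{eq:cauchy} and upper semicontinuity, on letting $s\to0$. For the converse fix $\varepsilon>0$ and a point $w_0$ where $u_f$ and $u_g$ are finite. Near $w_0$ we can approximate $f$ and $g$ within $e^{-Lk}$, for any $L$, by Taylor polynomials of degree $O(k)$. So we may assume that they are such polynomials. Then $\varphi:=\log|f|$ satisfies $\varphi\le Ck(1+|w|)$. Let $B$ be a small closed ball about $w_0$. By semicontinuity and the mean value inequality for $u_f$, the set
\[
E:=\{c\in B;\ \varphi(c)\ge k(u_f(w_0)-\varepsilon)\}
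\]
has measure $|E|\ge\frac34|B|$.

\step2 Choose $\mu$ with $k=o(\mu)$ and $h\mu\to0$. Let $T_f$ be the compact set of points $p$ at which $\varphi(w)-\mu|w-c|^2$ attains its maximum over $\CC^N$ for some $c\in E$. At such a point
\begin{gather}
\varphi(p)\ge\varphi(c),\qquad|p-c|\le C\sqrt{k/\mu},\qquad\nabla\varphi(p)=2\mu(p-c),\notag\\
\varphi(p+w)\le\varphi(p)+\nabla\varphi(p)\cdot w+\mu|w|^2\qquad(w\in\CC^N).\label{eq:touch}
\end{gather}
The mapping $p\mapsto p-\nabla\varphi(p)/2\mu$ is smooth near $T_f$ and maps $T_f$ onto $E$. On $T_f$ its real Jacobian matrix is positive semidefinite, and it has trace $2N$ since $\varphi$ is harmonic there. Hence its determinant is at most $1$, and $|T_f|\ge|E|$.

We claim that $\nabla\varphi$ is $C\mu$-Lipschitz on $T_f$. Let $p,p'\in T_f$ be at distance $s$, and let $\ell,\ell'$ be the affine functions tangent to $\varphi$ at these points. By \eqref{eq:touch}, $\varphi\le\min(\ell,\ell')+9\mu s^2$ on the balls of radius $2s$ about $p$ and $p'$. The mean value inequality at the centers shows that the mean of $(\ell-\ell')_+$ on the first ball and that of $(\ell'-\ell)_+$ on the second are at most $9\mu s^2$. So the mean of $|\ell-\ell'|$ on the ball of radius $s$ about $p$ is at most $C\mu s^2$, which gives the claim. We define $T_g$ in the same way.

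\step3 Consider the mappings
\[
T_f\ni(x,\xi)\mapsto(x+h\partial_\xi f/f,\ \xi),\qquad
T_g\ni(x,\xi)\mapsto(x,\ \xi+h\partial_xg/g).
\]
They differ from the identity by $o(1)$ in the Lipschitz norm. Thus their images have measure at least $(\frac34-o(1))|B|$ and lie within $o(1)$ of $B$, so they intersect. We obtain $p=(x,\xi')\in T_f$ and $q=(x',\xi)\in T_g$ with
\begin{equation}\label{eq:match}
x'-x=h(\partial_\xi f/f)(p),\qquad\xi'-\xi=h(\partial_xg/g)(q).
\end{equation}
With $dy$ the Lebesgue measure on $\CC^n$, we have
\[
f\circ g(x,\xi)=\frac1{(\pi h)^n}\int f(x,\xi'+\bar y)\,g(x'+y,\xi)\,e^{-(x'-x+y)\cdot(\xi'-\xi+\bar y)/h}\,dy .
\]
Indeed, this holds for $(x',\xi')=(x,\xi)$ by Taylor expansion, and the right-hand side is an entire function of $(x',\xi')$ which is constant on $\xi'-\xi=\overline{x'-x}$. By \eqref{eq:match} and \eqref{eq:touch} the right-hand side equals
\[
f(p)g(q)\,e^{-(x'-x)\cdot(\xi'-\xi)/h}\,\pi^{-n}\int F(\bar y)G(y)\,e^{-|y|^2}dy,
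\]
where $F,G$ are entire, $F(0)=G(0)=1$ and $|F|,|G|\le e^{h\mu|y|^2}$. By the theorems of Montel and Liouville, $F$ and $G$ tend to $1$, so the last integral tends to $\pi^n$. The exponent in front is $O(h\mu k)=o(k)$. Therefore $\sup_Bu_{f\circ g}\ge u_f(w_0)+u_g(w_0)-2\varepsilon$ by Hartogs' lemma. Shrinking $B$ and $\varepsilon$ completes the proof.
\end{proof}

\begin{cor}\label{cor:norm}
Let $a$ be a moderate polynomial and $f$ a moderate Laurent polynomial. Then $\|a\circ f\|,\ \|f\circ a\|\lesssim\|a\|\,\|f\|$. If $a$ is short, then $\|a\circ f\|\approx\|f\circ a\|\approx\|a\|\,\|f\|$.
\end{cor}
\begin{proof}
Normalize $\|a\|=\|f\|=1$ and use Lemma \ref{lem:basic} (2). If $a$ is short, then $u_a\le0$ on $\CC^N$ and $u_a$ attains the value $0$, so $u_a=0$.
\end{proof}

\section{Determinants of Matrices of Symbols}\label{sec:3}

\begin{lem}\label{lem:ore}
Let $g\in A_l$ and $0\ne R\in A_D$ with $D\le l$. Then $a\circ g=b\circ R$ for some polynomial $b$ and some $0\ne a\in A_d$ with $d\le C(Dl^{N-1})^{1/N}$.
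\end{lem}
\begin{proof}
We have $A_d\circ g\subset A_{d+l}$, and $A_{d+l-D}\circ R$ has codimension at most $ND(d+l)^{N-1}$ in $A_{d+l}$. This is less than $d^N$ for a suitable $d$ of the stated size.
\end{proof}

By this lemma and its reflection, the short polynomials form an Ore domain; here we do not divide by negligible elements. Let $\cK$ be its skew field of fractions. By Corollary \ref{cor:norm}, $\|\cdot\|$ extends to a non-Archimedean valuation of $\cK$, with values in the ordered Abelian group of positive sequences modulo $\approx$. We call a matrix over $\cK$ \emph{bounded} if its entries have values $\lesssim1$. Gaussian elimination, with an entry of largest value as pivot, writes any $S\in M_m(\cK)$ as
\[
S=Z_1\operatorname{diag}(s_1,\dots,s_m)Z_2,\qquad\|S\|\approx\|s_1\|\gtrsim\dots\gtrsim\|s_m\|,
\]
with $Z_1^{\pm1},Z_2^{\pm1}$ bounded. The product $\|\det S\|:=\prod\|s_i\|$ is the value of the Dieudonn\'e determinant. So it is multiplicative, and for a triangular matrix it is the product of the values of the diagonal entries.

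\begin{lem}\label{lem:sing}
Let $S$ be a matrix of short polynomials.

$(1)$ We have $\|s_m\|\,\|f\|\lesssim\|S\circ f\|\lesssim\|s_1\|\,\|f\|$ for every moderate vector $f$, and the first bound is attained up to $\approx$ by a short $f\ne0$.

$(2)$ If $\|S\|\le e^{O(k)}$ and $P-S$ is negligible, then
\[
\lim k^{-1}D_k(P)=\lim k^{-1}\log\|\det S\| .
\]
\end{lem}
\begin{proof}
Suppose that $S',S''$ are short and $S'=ZS''$ with $Z$ bounded. Clearing a common left denominator of $Z$ and using Corollary \ref{cor:norm}, we get $\|S'\circ f\|\lesssim\|S''\circ f\|$. This gives the bounds in (1). Choose a short $R$ with $\|R\|=1$ such that $F:=Z_2^{-1}R$ is a matrix of short polynomials. The same remark gives
\[
\|F\circ f\|\approx\|f\|,\qquad\|S\circ F\circ f\|\approx\max_i\|s_i\|\,\|f_i\| .
\]
The last column of $F$ completes (1). Further, $F\circ A^m_{2k-o(k)}$ is a subspace of $A_{2k}^m$ of codimension $o(k^N)$. By the min-max principle, all but $o(k^N)$ of the singular values of $S$ on $A_{2k}^m$ fall into $m$ groups of equal size, those of the $i$-th group being $\approx\|s_i\|$. By (1), the others lie between $\|s_m\|$ and $\|s_1\|$ up to $\approx$. The singular values of $P$ differ from these by negligible amounts. This proves (2), both sides being $-\infty$ when $\|s_m\|$ is negligible.
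\end{proof}

\begin{defn}
For $P\in M_m(\cA_k(U))$ set $P^{w,\rho}:=P(w+\rho\,\cdot)$, the parameter being $h/\rho^2$. We define
\[
\varDelta_P(w,\rho):=\lim k^{-1}\sup_{w'\in w+\DD_\rho}D_k(P^{w',\rho}),\qquad
\varDelta_P(w):=\lim_{\rho\to0}\varDelta_P(w,\rho).
\]
\end{defn}

\begin{thm}\label{thm:det}
$(1)$ The function $\varDelta_P$ is well defined, and it is plurisubharmonic or identically $-\infty$.

$(2)$ We have $\varDelta_{P\circ Q}=\varDelta_P+\varDelta_Q$. If $P$ is triangular, then $\varDelta_P=\sum u_{P_{ii}}$.

$(3)$ We have $\varDelta_P\le mu_P$, and for every $f\in\cA_k(U)^m$,
\[
u_f+\varDelta_P\le u_{P\circ f}+(m-1)u_P .
\]
\end{thm}
\begin{proof}
The mapping $f\mapsto P^{w,\rho}\circ f$ depends holomorphically on $w$ and on $\rho\in\CC^\times$, and $(2k)^ND_k$ is the logarithm of the norm of its top exterior power. So $D_k(P^{w,\rho})$ is plurisubharmonic in $(w,\rho)$. It does not depend on $\arg\rho$, and by \eqref{eq:l1}
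\begin{equation}\label{eq:Dup}
D_k(P^{w,\rho})\le m\log\sup_{w+\DD_{2\rho}}|P|+O(\log k).
\end{equation}
Hence $\varDelta_P(w,\rho)$ is convex in $\log\rho$ and bounded above as $\rho\to0$, so it is non-decreasing in $\rho$. For fixed $\rho$ let $v$ be the $L^1_{\rm loc}$ limit of $k^{-1}D_k(P^{w,\rho})$, possibly $-\infty$. As in Lemma \ref{lem:basic} (1) we have $\varDelta_P(w,\rho)=\sup_{w+\DD_\rho}v$, which is plurisubharmonic in $w$. So is the decreasing limit $\varDelta_P$.

Now fix $w$ and let $\rho\to0$ slowly. For each of the finitely many functions $g$ under consideration, $g^{w,\rho}\in\cA_k(\CC^N)$ has the constant indicator $u_g(w)$. Thus $P^{w,\rho}$ is represented by a short matrix $S$. Bounded translations are automorphisms of $\cK$ which preserve the valuation. Therefore Lemma \ref{lem:sing} (2) gives
\[
\varDelta_P(w)=\lim k^{-1}\log\|\det S\| ,
\]
whatever the representative of $P$. Assertions (2) and (3) follow from the properties of $\|\det S\|$ and Lemma \ref{lem:sing} (1).
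\end{proof}

\begin{rem}
For a matrix of symbols on an open cone, we apply the theorem to $P(z,t\zeta)$ along a sequence $t\to\infty$, with $h=1/t$ and any scale $k=o(t)$ such that $\log^+|P(z,t\zeta)|=O(k)$. If $P$ has an inverse with the same growth, then $\varDelta_P$ is pluriharmonic. We do not study the behavior of $\varDelta_P$ under changes of coordinates.
\end{rem}

\begin{cor}
If $P,Q\in M_m(\ER_{X,z_0^*})$ and $PQ=1$, then $QP=1$. Consequently, off the zero section, $\Ch(PQ)=\Ch(P)\cup\Ch(Q)$ for all square matrices $P,Q$.
\end{cor}
\begin{proof}
Let $E$ be a symbol of $1-QP$ and let $r$ be small. If $E$ is not a null-symbol, then $\sup_{\DD_1}|E_t|\ge e^{-o(t)}$ along a sequence $t\to\infty$. Choose $k=o(t)$ so large that $P_t,Q_t,E_t$ belong to $\cA_k$ near $\DD_1$ and $E_t$ is not negligible. Then $\varDelta_{P_t}+\varDelta_{Q_t}=0$ and $P_t\circ E_t=0$, contrary to Theorem \ref{thm:det} (3). The factors of an invertible product have one-sided inverses, whence the last assertion.
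\end{proof}

\section{Fractions with Few Poles}\label{sec:4}
We fix the constants $\kappa:=N+4$, $\varLambda:=2^N$ and $\gamma:=1/(3N^2)$.

\begin{defn}
A \emph{fraction} $a^{-1}b=gR^{-1}$ consists of non-zero polynomials $a,R$ and entire functions $b,g$ such that $a\circ g=b\circ R$. We denote by $n_+(\rho,l)$ the least codimension of a subspace of $A_l$ all of whose elements $c$ satisfy
\[
\min_{q\in A_{\kappa l}}\|b\circ c-a\circ q\|_\rho\le e^{-3l}\|c\|_\rho .
\]
We define $n_-(\rho,l)$ in the same way with $\|c\circ g-q\circ R\|_\rho$.
\end{defn}

These numbers count the poles from the right and from the left.

\begin{prop}\label{prop:key}
Assume that $a,R$ are short, $\|a\|\approx\|R\|\approx1$, and $u_b,u_g\le0$ on $\CC^N$. Let $k':=k/\varLambda^2$ be an integer. If $n_\pm(1,k)=o(k^{N-1})$, then
\[
n_\mp(1/\varLambda,k')\le\varepsilon\,n_\pm(1,k)\qquad\text{for every }\varepsilon>0 .
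\]
\end{prop}
\begin{proof}
By the reflection it suffices to treat the upper signs. We replace $b,g$ by short polynomials, which causes only negligible errors. Let $J\subset A_k$ be a subspace of codimension $n_+:=n_+(1,k)$ such that for each $c\in J$ there is $q(c)\in A_{\kappa k}$ with
\begin{equation}\label{eq:J}
\|b\circ c-a\circ q(c)\|\lesssim e^{-3k}\|c\| .
\end{equation}
Fix a large integer $L$, and set $\sigma:=(\kappa+1)k$ and $\beta:=L\sigma$. We consider the Hilbert seminorm
\[
\|c\|_*:=\min_{q\in A_\beta}\|c\circ g-q\circ R\| .
\]
Corollary \ref{cor:norm} will be used without mention.

\step1 Fix one variable $w_v$. Let $c=\sum_{i<L}w_v^{i\sigma}\circ c_i$, where the $c_i$ are moderate polynomials of degree less than $k$ in $w_v$. We shall show
\begin{equation}\label{eq:flat}
\|c_i\|\lesssim\|c\|,\qquad\|c_i\|_*\lesssim\|c\|_*+e^{-3k}\|c\| .
\end{equation}
Since $n_+=o(k^{N-1})$, the space $J$ contains a short polynomial $R_v$ of norm $1$ which does not depend on $w_v$. Set $g_v:=q(R_v)$. Choose short $y,y'$ with $R\circ y=R_v\circ y'$ and $\|y\|\approx\|y'\|\approx1$. Up to a negligible term,
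\[
a\circ(g\circ y-g_v\circ y')=(b\circ R_v-a\circ g_v)\circ y' .
\]
Hence $\|g\circ y-g_v\circ y'\|\lesssim e^{-3k}$. For moderate $c,q$ we have
\[
(c\circ g-q\circ R)\circ y=(c\circ g_v-q\circ R_v)\circ y'+c\circ(g\circ y-g_v\circ y').
\]
So in proving \eqref{eq:flat} we may replace $(g,R)$ by $(g_v,R_v)$.

Every polynomial $f$ is uniquely a sum $\sum_jw_v^j\circ f_j$ with $f_j$ independent of $w_v$. Indeed, the mapping $\sum w_v^jf_j\mapsto\sum w_v^j\circ f_j$ is the identity if $w_v=x_i$, and is $\exp(h\partial_{x_i}\partial_{\xi_i})$ if $w_v=\xi_i$. This mapping and its inverse raise the degree in no variable, and have norm at most $e^{hl^2}$ on $A_l$, which is $\lesssim1$ for $l=O(k)$. Grouping the terms, we write $f=\sum_iw_v^{i\sigma}\circ f^{(i)}$ with $f^{(i)}$ of degree less than $\sigma$ in $w_v$. The mapping $f\mapsto f^{(i)}$ has norm $\lesssim1$ on moderate polynomials, preserves $A_\beta$, and commutes with right multiplication by $R_v$. Moreover $c^{(i)}=c_i$, and $c_i\circ g_v$ has degree less than $\sigma$ in $w_v$. Therefore
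\[
(c\circ g_v-q\circ R_v)^{(i)}=c_i\circ g_v-q^{(i)}\circ R_v ,
\]
which proves \eqref{eq:flat}.

\step2 Decompose $A_k=V\oplus V'$ so that $\|c\|_*\ge e^{-2k}\|c\|$ on $V$ and $\|c\|_*\le e^{-2k}\|c\|$ on $V'$. Set
\[
W:=\sum_{\alpha\in\{2,\dots,L-3\}^N}w^{\sigma\alpha}\circ V .
\]
Note that $w^{\sigma\alpha}=w_1^{\sigma\alpha_1}\circ\dots\circ w_N^{\sigma\alpha_N}$. Applying \eqref{eq:flat} for $v=1,\dots,N$ in turn, we obtain
\begin{equation}\label{eq:W}
\dim W=(L-4)^N\dim V,\qquad\|c\|_*\gtrsim e^{-2k}\|c\|\quad(c\in W).
\end{equation}

\step3 We shall show that $\dim W\le C_NL^{N-1}n_+$, where $C_N$ depends only on $N$. Take $\beta'=\beta+o(k)$ such that $A_{\beta'}$ contains $A_\beta\circ g$ and $A_\beta\circ R$. Let $\Res$ denote the coefficient of $(w_1\cdots w_N)^{-1}$. For a polynomial $f$ and a Laurent polynomial $\omega$, integration by parts gives
\begin{equation}\label{eq:res}
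\Res(f\circ\omega)=\Res\bigl((e^{-h\partial_x\cdot\partial_\xi}f)\cdot\omega\bigr).
\end{equation}
So each linear form on $A_{\beta'}$ is $f\mapsto\Res(f\circ\omega)$ for a unique $\omega$ with exponents in $[-\beta',-1]^N$, and its norm is $\approx\|\omega\|$. Consider the inner products with the projections of the elements of $W\circ g$ to $(A_\beta\circ R)^\perp$. By \eqref{eq:W} they give a space $\varOmega$ of such $\omega$, of dimension $\dim W$, with the following properties:
\begin{enumerate}[(a)]
\item $\Res(q\circ R\circ\omega)=0$ for all $q\in A_\beta$;
\item if $\|\omega\|=1$, then $|\Res(c\circ g\circ\omega)|\gtrsim e^{-2k}$ for some $c\in W$ of norm $1$.
\end{enumerate}
By (a) and \eqref{eq:res}, $R\circ\omega$ has no exponent in the cube $[-\beta,-1]^N$. Since $R$ is short, all its exponents lie within $o(k)$ of the boundary of this cube. We cover that region by at most $C_NL^{N-1}$ cubes $\nu+[k/3,2k/3]^N$, where each $\nu\in\mathbb Z^N$ has a coordinate within $k$ of $0$ or of $-\beta$. Accordingly we split $R\circ\omega=\sum_\nu\theta_\nu$, linearly in $\omega$.

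The monomial $w^\nu=x^{\nu'}\circ\xi^{\nu''}$ has the inverse $\xi^{-\nu''}\circ x^{-\nu'}$ in $\cA_k((\CC^\times)^N)$. Let $c_\nu\in A_k$ be the part of the Laurent series of $\theta_\nu\circ\xi^{-\nu''}\circ x^{-\nu'}$ with exponents in $[0,k-1]^N$. It is linear in $\omega$. For $\|\omega\|=1$ this series is carried by $[k/3,2k/3]^N$ by Theorem \ref{thm:gauss}, so that
\[
\|c_\nu\|\lesssim1,\qquad R\circ\omega=\sum_\nu c_\nu\circ w^\nu\quad\text{in }\cA_k((\CC^\times)^N).
\]

Suppose that $\dim W>C_NL^{N-1}n_+$. Then there is $\omega\in\varOmega$ of norm $1$ with $c_\nu\in J$ for all $\nu$. Up to a negligible term,
\[
a\circ\Bigl(g\circ\omega-\sum_\nu q(c_\nu)\circ w^\nu\Bigr)=\sum_\nu\bigl(b\circ c_\nu-a\circ q(c_\nu)\bigr)\circ w^\nu .
\]
By \eqref{eq:J} we get $\|g\circ\omega-\sum q(c_\nu)\circ w^\nu\|\lesssim e^{-3k}$. Let $c\in W$ have norm $1$. Then $c\circ q(c_\nu)\circ w^\nu$ is carried by $\nu+[2\sigma,\beta-2\sigma+\kappa k]^N$. This cube is at distance at least $\sigma$ from the origin, so the residue is negligible. Hence $|\Res(c\circ g\circ\omega)|\lesssim e^{-3k}$, contrary to (b).

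\step4 By Steps 2 and 3, $\dim V\le\varepsilon n_+$ if $L$ is large. Let $c\in V'\cap A_{k'}$, and take $q\in A_\beta$ with $\|c\circ g-q\circ R\|\le e^{-2k}\|c\|$. Then $\|q\|\lesssim\|c\|\le\varLambda^{Nk'}\|c\|_{1/\varLambda}$. If $q'$ is the part of $q$ in $A_{\kappa k'}$, we obtain
\[
\|c\circ g-q'\circ R\|_{1/\varLambda}\lesssim(e^{-2k}+\varLambda^{-\kappa k'})\varLambda^{Nk'}\|c\|_{1/\varLambda}\lesssim e^{-4k'}\|c\|_{1/\varLambda}.
\]
Thus $n_-(1/\varLambda,k')\le\dim V$.
\end{proof}

In the rest of this section $k$ is a power of $\varLambda^2$, and the degrees of $a$ and $R$ are at most $k^{1-2\gamma}$. Let $j$ be the least odd integer with $\varLambda^{-j}\le k^{-\gamma/2}$, and set
\[
s:=\varLambda^{-j},\qquad l:=ks^2 .
\]
Thus $l$ is comparable with $k^{1-\gamma}$.

\begin{prop}\label{prop:local}
Assume that $\log\|a\|$ and $\log\|R\|$ are $O(k^{1-2\gamma})$, that $|b|,|g|\le e^{\mu|w|^2}$ with $\mu=o(k)$, and that $n_+(1,k)=o(k^{N-1})$. Then $\|g-q\circ R\|_s\le e^{-3l}$ for some $q\in A_{\kappa l}$.
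\end{prop}
\begin{proof}
Set $k_i:=k\varLambda^{-2i}$. Let $n_i$ be $n_+(\varLambda^{-i},k_i)$ for even $i$ and $n_-(\varLambda^{-i},k_i)$ for odd $i$. Set $\varepsilon:=\varLambda^{-2N/\gamma}$. We claim that $n_{i+1}\le\varepsilon n_i$ for all $i<j$. Otherwise let $i$, which may depend on the hidden index, be the first exception. Then $n_i\le\varepsilon^in_0=o(k_i^{N-1})$. The dilation by $\varLambda^{-i}$ replaces $h$ by $h\varLambda^{2i}$, whose product with $k_i$ is $hk$. Since $k^{1-2\gamma}\log k=o(k_i)$ and $\mu\varLambda^{-2i}=o(k_i)$, the dilated fraction satisfies the assumptions of Proposition \ref{prop:key} at scale $k_i$. This is a contradiction. Hence $n_j\le\varepsilon^jn_0\le k^{-N}n_0<1$. So $n_-(s,l)=0$, and we take $c=1$.
\end{proof}

The polydisk in this proposition is very small. We enlarge it by patching.

\begin{thm}\label{thm:remove}
Let $k^{1-\gamma/2}\le k_0=o(k)$. Assume that $\|a\|=\|R\|=1$ and $|b|,|g|\le\exp(k_0|w|^2+o(k_0))$. Assume that there is a subspace $J\subset A_k$ of codimension $o(k^{N-1})$ such that, for every $c\in J$ of norm $1$, we have $b\circ c=a\circ q(c)$ in $\cA_k(\CC^N)$ with some $q(c)\in A_{2k}$. Then there is an entire function $Q$ with $|Q|\le\exp(4k_0(1+|w|^2))$ and
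\[
|g-Q\circ R|\le\exp(4k_0|w|^2-k_0+o(k_0)).
\]
\end{thm}
\begin{proof}
Let $Q_0$ be entire with $|Q_0|\le\exp(4k_0(1+|w|^2))$. Set $g_0:=g-Q_0\circ R$ and $b_0:=b-a\circ Q_0$, so that $a\circ g_0=b_0\circ R$. Suppose that
\[
|g_0|,|b_0|\le e^\varphi,\qquad\varphi:=\mu|w|^2+\theta,\quad k_0\le\mu\le4k_0,\quad|\theta|\le2k_0 .
\]
We shall find an entire function $q$ with
\begin{equation}\label{eq:improve}
|q|,\ |g_0-q\circ R|,\ |b_0-a\circ q|\le\exp(\varphi+2l|w|^2-l).
\end{equation}
This assertion is uniform in the data. Starting from $Q_0=0$ and applying it $\lceil k_0/l\rceil$ times, we obtain the theorem.

\step1 For $p\in\CC^N$ define the twist
\[
f^p(w):=f(p+w)\exp(-\varphi(p)-2\mu\bar p\cdot w),
\]
so that $|f^p(w)|=(|f|e^{-\varphi})(p+w)\,e^{\mu|w|^2}$. For a polynomial $c$ we have
\begin{equation}\label{eq:twist}
(c\circ f)^p=\tau'c\circ f^p,\qquad(f\circ c)^p=f^p\circ\tau''c,
\end{equation}
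where $\tau',\tau''$ are translations by vectors $p+O(h\mu|p|)$.

Let $|p|\le5$. Then $(\tau'a)^{-1}b_0^p=g_0^p(\tau''R)^{-1}$ is a fraction with $|b_0^p|,|g_0^p|\le e^{\mu|w|^2}$. For $c\in J$ of norm $1$ we have
\[
b_0^p\circ\tau''c=\tau'a\circ(q(c)-Q_0\circ c)^p\quad\text{in }\cA_k(\CC^N).
\]
Since $k_0=o(k)$, the last factor is carried by $[0,2k]^N$ and is represented in $A_{3k}$. The automorphism $\tau''$ of $A_k$ changes norms by factors $e^{O(k)}$. Hence the new fraction has $n_+(1,k)=o(k^{N-1})$, and Proposition \ref{prop:local} applies. It gives an entire function $Q_p$ with $(Q_p)^p\in A_{\kappa l}$ and $\|(g_0-Q_p\circ R)^p\|_s\le e^{-3l}$.

Dilate by $s$ and work at scale $l$. Then $\mu s^2=o(l)$, and $\tau'a$, $\tau''R$ have indicator $0$. Using Corollary \ref{cor:norm}, Theorem \ref{thm:gauss} and $(b_0-a\circ Q_p)\circ R=a\circ(g_0-Q_p\circ R)$, we get on $p+\DD_{7s/8}$
\begin{equation}\label{eq:loc1}
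|Q_p|\le e^{\varphi+o(l)},\qquad|g_0-Q_p\circ R|,\ |b_0-a\circ Q_p|\le e^{\varphi-3l+o(l)} .
\end{equation}
If also $|p'|\le5$ and $p'\in p+\DD_{3s/8}$, then $(Q_p-Q_{p'})\circ R$ has the last bound on $p+\DD_{s/2}$. Theorem \ref{thm:gauss} then gives
\begin{equation}\label{eq:loc2}
|Q_p-Q_{p'}|\le e^{\varphi-3l+o(l)}\quad\text{on }p+\DD_{s/4}.
\end{equation}

\step2 Take $O(s^{-2N})$ points $p$ with $|p|\le5$ and smooth functions $0\le\chi_p\le1$, supported in $p+\DD_{s/8}$, with gradients $O(1/s)$ and with $\sum\chi_p=1$ for $|w|\le4$. Set
\[
F:=\sum\chi_pQ_p,\qquad\varphi':=\varphi+l(|w|^2-1).
\]
We have $|\bar\partial F|\le e^{\varphi'-2l+o(l)}$, by \eqref{eq:loc2} for $|w|<4$ and by \eqref{eq:loc1} elsewhere. H\"ormander's theorem \cite[Lemma 4.4.1]{H1} gives $\psi$ with $\bar\partial\psi=\bar\partial F$ and $\|\psi e^{-\varphi'}\|_{L^2}\le e^{-2l+o(l)}$. Set $q:=F-\psi$.

Fix $w$. If $|w|\le3$, set $f:=q-Q_p$, where $w\in p+\DD_{s/8}$. If $|w|>3$, set $f:=q$. In both cases $f$ is holomorphic, and $fe^{-\varphi'}$ has norm at most $e^{-2l+o(l)}$ in $L^2(w+\DD_{s/8})$. We twist at $w$ with the weight $\varphi'$ and apply the mean value inequality, \eqref{eq:twist} and \eqref{eq:cauchy}. Since $a$ and $R$ have degree $o(l)$, we obtain at $w$
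\[
|f|,\ |f\circ R|,\ |a\circ f|\le(2+|w|)^{o(l)}e^{\varphi'-2l} .
\]
Together with \eqref{eq:loc1} this gives \eqref{eq:improve}.
\end{proof}

\section{Invertibility of Systems}\label{sec:5}
Let $H$ be the Hilbert space of $\CC^m$-valued power series with the norm $\|\cdot\|$, and let $P$ be as in Definition \ref{def:D}.

\begin{defn}
We denote by $\cork_k(P)$ the least codimension of a subspace of $H$ all of whose elements $f$ satisfy
\[
\min_{q\in A_{2k}^m}\|f-P\circ q\|_{1/e}\le e^{-k/2}\|f\| .
\]
\end{defn}

\begin{lem}\label{lem:schur}
Assume $D_k(P)>-\infty$. Let $T$ be the operator on $H$ which multiplies $w^\alpha$ by $e^{2(k-|\alpha|)}$, and let $\varPi$ be the orthogonal projection to $I:=P\circ A_{2k}^m$. Then
\[
k\cork_k(P)\le2(2k)^N(D_k(P)-D'_k(P))+O(e^{-k})\le\operatorname{tr}(T(1-\varPi)).
\]
\end{lem}
\begin{proof}
The square of the second norm of Definition \ref{def:D} is $\langle(1+T)f,f\rangle$. The trace of $T$ on the orthogonal complement of $A_{2k}^m$ is $O(e^{-k})$. So we can take for the middle term
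\[
\varTheta:=\log\det(1+T)-\log\det(1+\varPi T\varPi).
\]
The last determinant equals $\det(1+T^{1/2}\varPi T^{1/2})$, which gives the second inequality. Next, $\varTheta=\log\det\varSigma$, where $\varSigma\ge1$ is the Schur complement on $I^\perp$:
\[
\langle\varSigma f,f\rangle=\min_{g\in I}\,(\|f-g\|^2+e^{2k}\|f-g\|_{1/e}^2).
\]
At most $\varTheta/k$ eigenvalues of $\varSigma$ exceed $e^k$. The orthogonal complement in $H$ of their eigenvectors is a subspace as in the definition of $\cork_k(P)$.
\end{proof}

\begin{prop}\label{prop:approx}
Assume that $P$ is holomorphic near $\DD_4$ and
\[
\sup_{\DD_4}|P|\lesssim1,\qquad D_k(P)=o(k),\qquad\cork_k(P)=o(k^{N-1}).
\]
Then for every positive $\rho_0\to0$ there is $Q\in M_m(A_k)$ with
\begin{equation}\label{eq:approx}
[Q]_1\le e^k,\qquad[P\circ Q-1]_{\rho_0}\le\tfrac12,\qquad[Q\circ P-1]_{\rho_0}\le\tfrac12 .
\end{equation}
\end{prop}
\begin{proof}
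\step1 The function $\lim k^{-1}D_k(P^{0,\rho})$ is convex in $\log\rho$, is non-positive for $\rho\le2$ by \eqref{eq:Dup}, and vanishes at $\rho=1$. So it vanishes for $\rho\le1$, and $\varDelta_P(0)\ge0$. Since $\varDelta_P\le mu_P\le0$, the maximum principle gives $\varDelta_P=0$. By Theorem \ref{thm:det} (3) and Lemma \ref{lem:basic} (1),
\begin{equation}\label{eq:lower}
\|q\|_\varrho\le e^{o(k)}\|P\circ q\|_\varrho\qquad(q\in A_{2k}^m),
\end{equation}
uniformly for $\varrho$ in compact subsets of $]0,1]$.

\step2 Let $\rho\to0$ slowly, with $\rho\ge4N\rho_0$, and let $k_1$ be the largest power of $\varLambda^2$ below $k/(\log\rho)^2$. We may assume that $hk/\rho^2\to0$, that $\log k$ and $\log^+\sup|P|$ are $o(k_1)$, that $\cork_k(P)=o(k_1^{N-1})$, and that \eqref{eq:lower} holds with $e^{o(k_1)}$ for $\rho\le\varrho\le1$. We dilate by $\rho$ and work at scale $k_1$. Then $P$ is represented in $\cA_{k_1}(\CC^N)$ by a short bounded matrix $S$. By \eqref{eq:lower} and Lemma \ref{lem:sing} (1), $S$ has a bounded inverse over $\cK$. So there are a short matrix $B$ and a short scalar $a'$ with
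\[
B\circ S=a',\qquad\|B\|\lesssim\|a'\|=1 .
\]
Here and below scalars also stand for scalar matrices.

An element $c\in A_{k_1}$ of norm $1$ had norm at most $\rho^{-Nk_1}=e^{o(k)}$ before the dilation. Hence there is a subspace $J\subset A_{k_1}$ of codimension at most $m\cork_k(P)$ with the following property: for $c\in J$ of norm $1$ there is $q(c)\in M_m(A_{2k})$ with $\|c-P\circ q(c)\|_{1/(e\rho)}\le e^{-k/3}$. This error is negligible at scale $k_1$. By \eqref{eq:lower} the entries of $q(c)$ belong to $\cA_{k_1}(\CC^N)$, and in this ring
\begin{equation}\label{eq:qc}
S\circ q(c)=c,\qquad a'\circ q(c)=B\circ c .
\end{equation}
Thus $u_{q(c)}\le u_c$. So we may take $q(c)$ in $M_m(A_{2k_1})$, and short if $c$ is short.

\step3 By counting dimensions we find $R\in J\cap A_D$ of norm $1$, where $D:=\lceil k_1^{1-1/N}\rceil$. Set $G:=q(R)$ and fix an entry $g:=G_{ij}$. Lemma \ref{lem:ore} gives $a\circ g=b\circ R$ with $\|a\|=1$ and $\deg a=O(k_1^{1-3\gamma})$. Here $b$ is short and $\|b\|\lesssim1$. Choose short $y,y'$ with $y\circ a=y'\circ a'$ and $\|y\|\approx\|y'\|\approx1$. In the domain $\cA_{k_1}(\CC^N)$ we have by \eqref{eq:qc}
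\[
y\circ b\circ R=y'\circ a'\circ g=y'\circ B_{ij}\circ R ,
\]
so $y\circ b=y'\circ B_{ij}$. It follows that $y\circ b\circ c=y\circ a\circ q(c)_{ij}$, and hence $b\circ c=a\circ q(c)_{ij}$, for every $c\in J$ of norm $1$.

\step4 Choose $k_0$ with $k_1^{1-\gamma/2}\le k_0=o(k_1)$, so large that $\deg f$ and $\log^+\|f\|$ are $o(k_0)$ for $f=S,B,a',G$ and each $b$. Theorem \ref{thm:remove}, with $k_1$ in place of $k$, applies to every entry of $G$. It gives $Q\in M_m(\cA_{k_0}(\CC^N))$ such that $G-Q\circ R$ has indicator at most $4|w|^2-1$ at scale $k_0$. In this ring $P=S$ and
\[
(S\circ Q-1)\circ R=S\circ(Q\circ R-G),\qquad
a'\circ(Q\circ S-1)=B\circ(S\circ Q-1)\circ S .
\]
By Theorem \ref{thm:gauss}, the indicators of $P\circ Q-1$ and $Q\circ P-1$ are at most $4|w|^2-1$, which is negative on $\DD_{1/(2N)}$. They remain negative there if we replace $Q$ by its Taylor polynomial of degree $Ck_0$ with $C$ large. Undoing the dilation, we get $[Q]_1\le e^{O(k_0)}\rho^{-Ck_0}\le e^k$, and the two errors tend to $0$ in the norm $[\,\cdot\,]_{\rho/(4N)}$.
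\end{proof}

We return to an $m\times m$ matrix $P$ of symbols at $z_0^*$, and limits are again ordinary limits as $t\to\infty$. A radius $r$ and an integer-valued function $k=k(t)$ are called \emph{admissible} for $P$ if $P_t$ is holomorphic near $\DD_4$ for large $t$ and
\[
k\to\infty,\qquad k=o(t),\qquad\log^+\sup_{\DD_4}|P_t|=o(k).
\]
By the definition of a symbol, such a function exists for every small $r$. We can now prove the main theorem.

\begin{thm}\label{thm:main}
There is a constant $\varepsilon_0>0$, depending only on $n$ and $m$, such that the following conditions on an $m\times m$ matrix $P$ of symbols at $z_0^*$ are equivalent\textup{:}
\begin{enumerate}[\rm(i)]
\item $P$ is invertible in $M_m(\ER_{X,z_0^*})$.
\item For some admissible $r$ and $k$,
\[
D_k(P_t)=o(k),\qquad\limsup_{t\to\infty}\,(D_k(P_t)-D'_k(P_t))<\varepsilon_0 .
\]
\item For some admissible $r$ and $k$,
\[
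D_k(P_t)=o(k),\qquad\limsup_{t\to\infty}\,k^{1-N}\cork_k(P_t)<2^{N+1}\varepsilon_0 .
\]
\end{enumerate}
If they hold, then $D_k(P_t)=o(k)$ and $D_k(P_t)-D'_k(P_t)=O(e^{-k})$ for every small $r$ and every $k$ admissible for both $P$ and its inverse.
\end{thm}
\begin{proof}
(i) $\Longrightarrow$ (ii). Let $Q$ be the inverse, let $r$ and $k$ be as in the last assertion, and take any sequence $t\to\infty$. Then $P_t$ and $Q_t$ are inverse to each other in $\cA_k$ on the interior of $\DD_4$, and their indicators are at most $0$. So $\|P_t\circ f\|\approx\|f\|$ on $A_{2k}^m$, and $D_k(P_t)=o(k)$. Let $f$ be $w^\alpha$ times a coordinate vector, with $|\alpha|\le2k$, and let $q$ be the part of $Q_t\circ f$ in $A_{2k}^m$. Since $\|Q_t\circ f\|_e\lesssim e^{|\alpha|}$, the indicator of $Q_t\circ f-q$ is at most $\lim|\alpha|/k-2$ on $\DD_1$. Hence $\|f-P_t\circ q\|\lesssim e^{|\alpha|-2k}$. It follows that $\operatorname{tr}(T(1-\varPi))\lesssim e^{-2k}$, and Lemma \ref{lem:schur} gives the last assertion and (ii).

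(ii) $\Longrightarrow$ (iii). This follows from Lemma \ref{lem:schur}.

(iii) $\Longrightarrow$ (i). Suppose that this fails for every $\varepsilon_0$. Then for each integer $\nu\ge1$ there is a non-invertible $P$, at some covector, satisfying (iii) with $\varepsilon_0=1/\nu$. By Proposition \ref{prop:patch} below, there are arbitrarily large $t$ for which no $Q\in M_m(A_k)$ satisfies \eqref{eq:approx} for $P_t$ with $\rho_0=1/\nu$. We choose such a $t$ so large that $\cork_k(P_t)\le2^{N+1}k^{N-1}/\nu$ and that
\[
1/k,\qquad hk,\qquad k^{-1}\log^+\sup_{\DD_4}|P_t|,\qquad k^{-1}|D_k(P_t)|
\]
are at most $1/\nu$. The resulting sequence, indexed by $\nu$, contradicts Proposition \ref{prop:approx}.
\end{proof}

\begin{rem}
Example \ref{ex} shows that $\varepsilon_0\le1/(2^NN!)$, so the order of magnitude in (ii) is the best possible. The condition $D_k(P_t)=o(k)$ cannot be dropped: for $\zeta_0=(1,0,\dots,0)$, the null-symbol $e^{-\zeta_1}$ is not invertible, although $P_t$ has no zeros.
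\end{rem}

\appendix
\section{Patching of Approximate Inverses}\label{app}

\begin{prop}\label{prop:patch}
Let $r$ and $k$ be admissible for $P$, and let $\rho_0>0$ be fixed. If for every large $t$ some $Q\in M_m(A_k)$ satisfies \eqref{eq:approx} for $P_t$, then $P$ is invertible in $M_m(\ER_{X,z_0^*})$.
\end{prop}
\begin{proof}
We may assume that $\rho:=\rho_0$ is small. The letter $c$ denotes positive constants. Set $E:=P_t\circ Q-1$ and $l:=\lfloor\varepsilon/h\rfloor$ with a small $\varepsilon\le\rho^2/4$. By \eqref{eq:l1}, $[E\circ F]_{\rho/2}\le\frac12[F]_{\rho/2}$ for $F\in M_m(A_l)$. The Neumann series gives $F\in M_m(A_l)$ with $[F]_{\rho/2}\le2$ such that $(1+E)\circ F-1$ has no terms in $A_l$. Hence $Q'_t:=Q\circ F$ satisfies
\[
[Q'_t]_{\rho/2}\le2e^k,\qquad[P_t\circ Q'_t-1]_{\rho/4}\le2^{-l}.
\]
We construct an approximate left inverse $Q''_t$ in the same way.

Regard $Q'_t$ and $Q''_t$ as polynomials in $(z,\zeta)$; in these variables the Leibniz product does not depend on $t$. Let $W_t$ be the image of $\DD_{\rho/8}$ in $T^*X$. We have
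\[
Q'_t-Q''_{t'}=(1-Q''_{t'}\circ P)\circ Q'_t-Q''_{t'}\circ(1-P\circ Q'_t).
\]
If $W_t$ meets $W_{t'}$, then $t$ and $t'$ are comparable, and by \eqref{eq:cauchy} this difference is $O(e^{-ct})$ on $W_t\cap W_{t'}$ when $\varepsilon$ is small. So $Q'_t-Q'_{t'}=O(e^{-ct})$ there.

Take a linear form $\tau=\tau(\zeta)$ with $\tau(\zeta_0)=1$. On the cone
\[
\{(z;\zeta);\ |z-z_0|<\delta,\ |\zeta/\tau-\zeta_0|<\delta,\ \lvert\arg\tau\rvert<\delta\}
\]
we use $z$, $\zeta/\tau$ and $\tau$ as coordinates. Set $t_j:=(1+\delta)^j$. For small $\delta$, the part where $t_{j-1}<|\tau|<t_{j+1}$ lies in $W_{t_j}$. With a subordinate partition of unity $\chi_j(|\tau|)$ with bounded derivatives, set $\varPhi:=\sum\chi_jQ'_{t_j}$ for large $|\tau|$. Then $\partial_{\bar\tau}\varPhi=O(e^{-2c|\tau|})$, and
\[
\varPsi:=\varPhi-\frac{e^{-c\tau}}{\pi}\int\frac{e^{c\sigma}\,\partial_{\bar\sigma}\varPhi}{\tau-\sigma}\,d\sigma
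\]
is a matrix of symbols, where $d\sigma$ is the area element of the truncated sector. It differs from $Q'_t$ by $O(e^{-ct})$ on the image of a fixed smaller polydisk. By \eqref{eq:AHY}, with $l$ a small multiple of $t$, and by \eqref{eq:cauchy}, both $P\varPsi-1$ and $\varPsi P-1$ are null-symbols.
\end{proof}

\end{document}
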